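# Equal-length jobs on one machine: NP-hardness of preemptive weighted completion time and of weighted tardiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three long-open problems on scheduling equal-length jobs with release dates on one machine. Minimizing total weighted completion time with preemption is NP-hard. Minimizing total weighted tardiness is strongly NP-hard without preemption, even if all jobs have length 2, and with preemption, even if all jobs have length 3. The proofs build on an idea of Heeger, Hermelin, Pinedo and Shabtay: use displaced jobs to carry a candidate solution along the time axis.

## 1. Introduction

Each job $j$ has a release date $r_j$, a positive weight $w_j$, possibly a due date $d_j$, and the common processing time $p$. All data are integers. We write $C_j$ for its completion time and $T_j=\max(0,C_j-d_j)$ for its tardiness.

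### Previous results

With arbitrary processing times, $1|r_j,\mathrm{pmtn}|\sum w_jC_j$ is strongly NP-hard [9], and so is $1||\sum w_jT_j$ [10, 11].

Equal processing times make many such problems tractable. Baptiste gave polynomial algorithms for the weighted number of late jobs $\sum w_jU_j$, with or without preemption [2], and for nonpreemptive $\sum w_jC_j$ and $\sum T_j$ [3]. Tian, Ng and Cheng did the same for preemptive $\sum T_j$ [13].

Three problems remained open in the Brucker–Knust classification [4]:
$$1|r_j,p_j=p,\mathrm{pmtn}|\textstyle\sum w_jC_j,\qquad 1|r_j,p_j=p|\sum w_jT_j,\qquad 1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jT_j .$$

For the first, Fomin and Goldengorin [5] give an LP relaxation that is almost always integral in experiments, and record the complexity as unknown. For the second, van den Akker, Diepen and Hoogeveen [1] solve special cases, such as equally ordered release and due dates. Gafarov, Lazarev and Werner [6] study it as a minimal open problem. For the third, a work of Bouma and Goldengorin cited in [5] claims a pseudo-polynomial algorithm. To our knowledge, no hardness result was known for any of the three.

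### New results

The theorems refer to the decision versions.

**Theorem 1.** $1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jC_j$ is NP-complete.

**Theorem 2.** The following problems are strongly NP-complete:

- (a) $1|r_j,p_j=2|\sum w_jT_j$;
- (b) $1|r_j,p_j=3,\mathrm{pmtn}|\sum w_jT_j$.

The length 2 in (a) is best possible, since length 1 gives an assignment problem. Part (b) rules out a pseudo-polynomial algorithm unless P = NP. The theorems complete the following classification for one machine with release dates and equal lengths.

| Objective | Nonpreemptive | Preemptive |
|---|---|---|
| $\sum U_j$, $\sum w_jU_j$ | P [2] | P [2] |
| $\sum C_j$, $\sum T_j$ | P [3] | P [13] |
| $\sum w_jC_j$ | P [3] | **NP-hard** |
| $\sum w_jT_j$ | **strongly NP-hard** | **strongly NP-hard** |

### Method

Heeger, Hermelin, Pinedo and Shabtay [8] proved that it is strongly NP-hard to minimize the number of tardy jobs under a bound on the maximum tardiness. Their key idea is to use the schedule as a delay line. A whole candidate solution is stored in the choice of which job, in each of many near-identical pairs, is displaced into the next period. Each displaced job constrains the corresponding choice in that period. The solution is thus copied along the time axis, and each period tests one inequality on it.

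In [8], deadlines enforce the copying, and the tests add up unequal processing times. Neither tool is available for Theorem 1. We enforce the same displacement pattern through an effect of preemption: when release dates are slightly staggered, the time at which a set of jobs can be finished reveals its earliest release date. Heavy "probe" jobs turn this into arbitrary monotone costs on the prefix maxima of a permutation, and such costs suffice to build a delay line.

Theorem 2 uses a single round of displacement. Two jobs compete for each slot, and the loser carries the outcome to a distant slot where it is tested.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$, and $\mathbf 1[\cdot]$ for an indicator.

Given a list of the jobs, its *priority schedule* always runs the first released, unfinished job of the list. If $S$ is a prefix of the list, this schedule finishes all of $S$ at time
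$$\max_{r\in\{r_j:\,j\in S\}}\Big(r+p\,\big|\{j\in S:r_j\ge r\}\big|\Big).\tag{1}$$
Indeed, (1) is a lower bound for every schedule. Equality follows by taking $r$ to be the start of the last maximal interval during which the machine works on $S$.

Hence, if we list the jobs of any schedule in completion order, the priority schedule delays no job. So the preemptive problems have optimal priority schedules. The nonpreemptive problem has an optimal schedule that starts every job as early as its order allows. In both cases all events occur at integer times and the job order is a certificate. Thus all three problems are in NP.

## 3. Proof of Theorem 1

We reduce from bin packing through two intermediate problems.

### 3.1 Delay lines

**Delay Line.** The input consists of integers $K\ge2$ and $R,A\ge1$ in unary. Put $\Sigma=\{0,\dots,A\}$. For each *stage* $i\in[R]$ we are also given a relation $\mathcal R_i\subseteq\Sigma^2$ and a nondecreasing map $\theta_i:\Sigma\to\Sigma$ with $\theta_i(0)=0$.

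Set $x_i=A$ for $1-K\le i\le0$. The question is whether there are $x_1,\dots,x_R\in\Sigma$ such that
$$(x_{i-K},x_i)\in\mathcal R_i\quad\text{and}\quad x_{i-1}\ge\theta_i(x_{i-K})\qquad\text{for all }i\in[R].\tag{2}$$
The inequality holds automatically for $i=1$.

**Lemma 3.** Delay Line is NP-hard.

*Proof.* We reduce from bin packing with unary numbers, which is NP-hard [7]. Let there be $K\ge2$ items of sizes $a_1,\dots,a_K$ and bins $0,\dots,m-1$ of capacity $B\ge1$.

Put $A=(B+1)m-1$ and $R=2mK$. Write each $x\in\Sigma$ as $x=m\cdot\mathrm{cap}(x)+\mathrm{bin}(x)$, with $0\le\mathrm{cap}(x)\le B$ and $0\le\mathrm{bin}(x)<m$. For each bin $b$ and item $k$ there are two stages.

- *Guess stage* $i=2bK+k$. Let $\theta_i\equiv0$. If $b=0$, let $\mathcal R_i=\Sigma^2$. Otherwise $(y,x)\in\mathcal R_i$ iff $\mathrm{bin}(x)=\mathrm{bin}(y)$.
- *Check stage* $i=(2b+1)K+k$. Let $\theta_i(y)=m\cdot\mathrm{cap}(y)$ if $k\ge2$, and $\theta_i\equiv0$ if $k=1$. Let $(y,x)\in\mathcal R_i$ iff
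$$\mathrm{bin}(x)=\mathrm{bin}(y)\quad\text{and}\quad\mathrm{cap}(x)=\mathrm{cap}(y)-a_k\mathbf 1[\mathrm{bin}(y)=b].$$

In a solution of (2), all stages of item $k$ have the same bin value $\beta_k$. Fix $b$, and let $u_k$ and $v_k$ be the cap values at the guess and check stages of $(b,k)$. The remaining constraints say exactly that
$$v_k=u_k-a_k\mathbf 1[\beta_k=b]\quad(k\ge1),\qquad v_{k-1}\ge u_k\quad(k\ge2).$$
So the load of bin $b$ is $\sum_k(u_k-v_k)\le u_1-v_K\le B$.

Conversely, given a packing $\beta$, let $u_k$ and $v_k$ be the capacity left in bin $b$ before and after item $k$ is packed. These values satisfy all constraints. ∎

### 3.2 A delay line inside a permutation

For a permutation $\sigma$ of $[N]$, we call $\sigma(j)$ the *position* of *element* $j$. Let $M_j=\max_{k\le j}\sigma(k)$.

**Prefix-Max Assignment.** The input consists of integers $g_1,\dots,g_N\ge0$, nonincreasing functions $f_1,\dots,f_N:[N]\to\mathbb Z$ given as tables, and an integer $F^*$. Numbers are in binary. The question is whether some permutation satisfies
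$$F(\sigma):=\sum_j g_j\,\sigma(j)+\sum_j f_j(M_j)\le F^*.$$

**Proposition 4.** Prefix-Max Assignment is NP-hard.

*Proof.* Take a Delay Line instance and put $N=KA+R(A+1)$.

The elements are the pairs $(i,a)\in[R]\times\Sigma$ in lexicographic order, followed by $KA$ dummy elements. We write $M_{i,a}$ for the prefix maximum at element $(i,a)$.

Split the positions into consecutive blocks $P_{1-K},\dots,P_R$. Block $P_i$ starts at $o_i$. It has $A$ positions if $i\le0$ and $A+1$ positions if $i\ge1$.

Call $\sigma$ *regular through stage $r$* if there are $x_1,\dots,x_r\in\Sigma$ such that, for all $i\in[r]$,
$$\sigma(i,a)=\begin{cases}o_{i-K}+a,&a\ne x_{i-K},\\ o_i+x_i,&a=x_{i-K}.\end{cases}\tag{3}$$
Thus one element of stage $i$ is displaced into $P_i$, where it in turn displaces an element of stage $i+K$. *Regular* means regular through stage $R$. For every sequence $x_1,\dots,x_R$, formula (3) defines an injection. Giving the unused positions to the dummies extends it to a regular permutation.

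We build one penalty that enforces regularity and another that enforces (2).

**Step 1: enforcing regularity.** For $i\in[R]$, $a,y\in\Sigma$ and $v\in[N]$, define
$$c_i(v)=\min\{A,(v-o_i)^+\},\qquad E_{i,a}(y)=\sum_{b=0}^{a-1}\big(o_{i-K}+b+\mathbf 1[b\ge y]\big),$$
$$\kappa_{i,a}(v)=\begin{cases}2\min(v,o_i+A),&v\ge o_i,\\ 2(o_{i-K}+a)+1,&v<o_i,\ a<A,\\ 0,&v<o_i,\ a=A.\end{cases}$$
For any permutation $\sigma$, let $y_i=A$ if $i\le K$, and $y_i=c_{i-K}(M_{i-K,A})$ otherwise. Put
$$\Phi_i(\sigma)=\sum_{a=0}^A\delta_{i,a},\qquad \delta_{i,a}=2\sum_{b=0}^a\sigma(i,b)-2E_{i,a}(y_i)-\kappa_{i,a}(M_{i,a})+\mathbf 1[a<y_i].$$

*Claim.* If $\sigma$ is regular through stage $i-1$, then $\Phi_i(\sigma)\ge0$. Equality holds iff $\sigma$ is regular through stage $i$.

To prove this, note that $y:=y_i$ equals $x_{i-K}$. The earlier stages use only positions below $o_i$. They fill all blocks before $P_{i-K}$. In $P_{i-K}$ they use exactly the position $o_{i-K}+y$ if $i>K$, and no position if $i\le K$.

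Let $e_0<e_1<\cdots$ be the positions they leave free. Then
$$e_a=o_{i-K}+a+\mathbf 1[a\ge y]\quad(a<A),\qquad E_{i,a}(y)=e_0+\dots+e_{a-1}\quad(a\le A).$$
Let $X_a=\{\sigma(i,0),\dots,\sigma(i,a)\}$, a set of $a+1$ free positions. There are two cases.

- Suppose $\max X_a<o_i$. Then $M_{i,a}<o_i$, and the sum of $X_a$ is at least $E_{i,a}(y)+e_a$. For $a<A$ this gives
$$\delta_{i,a}\ge2\cdot\mathbf 1[a\ge y]-1+\mathbf 1[a<y]=\mathbf 1[a\ge y].$$
For $a=A$ it gives $\delta_{i,A}\ge2e_A>0$.
- Suppose $\max X_a\ge o_i$. Then $M_{i,a}=\max X_a$, and the sum of $X_a$ is at least $E_{i,a}(y)+M_{i,a}$. Hence
$$\delta_{i,a}\ge2(M_{i,a}-o_i-A)^++\mathbf 1[a<y].$$

So $\delta_{i,a}\ge0$ always. For $a<y$, equality holds iff $X_a=\{e_0,\dots,e_a\}$. For $a\ge y$, equality holds iff $X_a$ consists of $e_0,\dots,e_{a-1}$ and one position of $P_i$.

These conditions hold for all $a$ iff $\sigma(i,a)=e_a$ for $a<y$, $\sigma(i,y)\in P_i$, and $\sigma(i,a)=e_{a-1}$ for $a>y$. This is (3), which proves the claim.

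**Step 2: enforcing the constraints.** Let $\psi_i(y,x)=\mathbf 1[(y,x)\notin\mathcal R_i]$ for $y\in\Sigma$, and let $\psi_i(A+1,x)=0$. Define
$$\eta_{i,a}(v)=\mathbf 1[v\ge o_i]\,\big(\psi_i(a,c_i(v))-\psi_i(a+1,c_i(v))\big),$$
$$\Psi(\sigma)=\sum_{i=1}^R\sum_{a=0}^A\eta_{i,a}(M_{i,a})+\sum_{i=2}^R\sum_{a=0}^{A-1}\mathbf 1\big[M_{i,a}<o_{i-1}+\theta_i(a+1)\big].$$

Let $\sigma$ be regular, fix $i$, and put $y=x_{i-K}$. For $a\ge y$ we have $M_{i,a}=o_i+x_i$. For $a<y$ we have $M_{i,a}<o_i$, and in fact $M_{i,a}=o_{i-1}+x_{i-1}$ if $i\ge2$.

The first inner sum therefore telescopes to $\psi_i(y,x_i)$. The second equals $\sum_{a<y}\mathbf 1[x_{i-1}<\theta_i(a+1)]$. Since $\theta_i$ is nondecreasing and $\theta_i(0)=0$, this vanishes iff $x_{i-1}\ge\theta_i(y)$. So for regular $\sigma$ we have $\Psi(\sigma)\ge0$, with equality iff (2) holds.

**Step 3: combining the penalties.** Every permutation satisfies $|\delta_{i,a}|\le4N^2$, hence $|\Phi_i|\le4N^3$. Also $|\Psi|\le2N$. Put
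$$\Gamma=4N^3+1,\qquad\gamma_i=\Gamma^{R+1-i},\qquad\Phi=\sum_{i=1}^R\gamma_i\Phi_i+\Psi.$$
If regularity first fails at stage $i$, the claim gives $\Phi_1=\dots=\Phi_{i-1}=0$ and $\Phi_i\ge1$. Then
$$\Phi\ge\gamma_i-(\Gamma-1)\sum_{l=0}^{R-i}\Gamma^l=1.$$
If $\sigma$ is regular, then $\Phi=\Psi$. So some permutation has $\Phi\le0$ iff (2) is solvable.

**Step 4: $\Phi$ has the required form.** The part of $\Phi_i$ that depends on $y_i$ is $h_i(y_i)$, where $h_i(y)=y-2\sum_aE_{i,a}(y)$. For $i\le K$ this is a constant.

Collecting terms gives $\Phi=F+\text{const}$, with $g_{i,a}=2(A+1-a)\gamma_i$ and with $g=f=0$ for the dummies. The function $f_{i,a}(v)$ is the sum of:

1. $-\gamma_i\kappa_{i,a}(v)$;
2. $\mathbf 1[v<o_{i-1}+\theta_i(a+1)]$, if $i\ge2$ and $a<A$;
3. $\eta_{i,a}(v)$;
4. $\gamma_{i+K}\,h_{i+K}(c_i(v))$, if $a=A$ and $i+K\le R$.

Terms 1 and 2 are nonincreasing. Terms 3 and 4 can change between $v-1$ and $v$ only if $v\in P_i$. At such a step, term 1 drops by at least $\gamma_i$, and term 3 rises by at most 2. Term 4 rises by at most $2N\gamma_i/\Gamma$, because
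$$h_{i+K}(y+1)-h_{i+K}(y)=1+2(A-y)\le2N.$$
Since $\gamma_i\ge\Gamma>4N$, we have $2+2N\gamma_i/\Gamma\le\gamma_i$. So $f_{i,a}$ is nonincreasing.

Take $F^*=-\text{const}$. All numbers have polynomially many bits and are computable in polynomial time. ∎

### 3.3 From permutations to preemptive schedules

Take an instance of Prefix-Max Assignment. By shifting $F^*$ we may assume $f_h(1)=0$ for all $h$. Put $\rho_{1,h}=0$ and $\rho_{t,h}=f_h(t-1)-f_h(t)\ge0$ for $t\ge2$.

For a permutation $\sigma$, let $\mu_t=\min\{j:\sigma(j)\ge t\}$. Since $M_h\ge t$ iff $\mu_t\le h$,
$$F(\sigma)=\sum_jg_j\sigma(j)-\sum_{t,h\in[N]}\rho_{t,h}\mathbf 1[\mu_t\le h].\tag{4}$$

Define
$$n=N(N+1),\qquad G=1+\sum_jg_j+\sum_{t,h}\rho_{t,h},\qquad D_h=(4G)^{N-h}\quad(h\in[N]),$$
$$D=D_0=D_1,\qquad W=3n^2GD,\qquad p=4nWD.$$
For $t\in[N]$ and $0\le h\le N$, let
$$s(t,h)=(N-t)(N+1)+1+h.$$
These numbers enumerate $[n]$. We create $n$ jobs of length $p$.

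| Job | Release date | Weight |
|---|---|---|
| main job $j\in[N]$ | $-D_j$ | $W+G-g_j$ |
| probe $(t,h)\in[N]^2$ | $(s(t,h)-1)p-D_h$ | $w_{t,h}=2W+(N+1)\rho_{t,h}\,p/D_h$ |

All data are integers with polynomially many bits. The negative release dates are only for convenience: adding $D$ to all of them changes the optimum by a known constant. Since $D<p$, the probes' release dates are positive and increase with $s(t,h)$.

For a permutation $\sigma$, let $L_\sigma$ be the list with probe $(t,h)$ at rank $s(t,h)$ and main job $j$ at rank $s(\sigma(j),0)$. Define
$$C_\sigma(t,h)=s(t,h)\,p-\min(D_h,D_{\mu_t}).$$
Let $V(\sigma)$ be the objective value obtained by giving the job of rank $s(t,h)$ the completion time $C_\sigma(t,h)$.

**Lemma 5.** The optimal value of the scheduling instance is $\min_\sigma V(\sigma)$.

*Proof.* We show three statements.

*(i) The priority schedule of $L_\sigma$ costs at most $V(\sigma)$.* Let $k=s(t,h)$, and apply (1) to the first $k$ jobs of the list. The main jobs among them are those with $\sigma(j)\ge t$. The terms in (1) are as follows.

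- The earliest release date is $-D_{\mu_t}$. It gives $kp-D_{\mu_t}$.
- The release date of any other main job gives at most $(k-1)p$.
- The release date of a probe $(t,h')$ with $h'\le h$ gives $kp-D_{h'}\le kp-D_h$.
- The release date of a probe $(t',h')$ with $t'>t$ gives at most $(k-1)p$. Indeed, only probes with ranks from $s(t',h')$ to $k$ are counted, and this range contains the rank $s(t,0)$ of a main job.

So the job of rank $k$ finishes by time $C_\sigma(t,h)$.

*(ii) A schedule with completion order $L_\sigma$ costs at least $V(\sigma)$.* The first $k=s(t,h)$ jobs need time $kp$, and none is released before $-D_{\mu_t}$. So the $k$-th completion time is at least $kp-D_{\mu_t}$. If $h\ge1$, it is also at least $kp-D_h$, by the probe's release date. Thus it is at least $C_\sigma(t,h)$.

*(iii) Every optimal schedule has completion order $L_\sigma$ for some $\sigma$.* Write each weight as $W+w'_j$. Then $0\le w'_j\le G$ for main jobs and $w'_j\ge W$ for probes. If $C_{(k)}$ denotes the $k$-th completion time, the cost is
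$$W\sum_kC_{(k)}+\sum_jw'_jC_j.$$
In every schedule $C_{(k)}\ge kp-D>0$, and probe $(t,h)$ completes no earlier than $s(t,h)p-D$. So the cost is at least
$$\Lambda=W\sum_{k=1}^n(kp-D)+\sum_{t,h\in[N]}w'_{t,h}\big(s(t,h)p-D\big).$$

Suppose probe $(t,h)$ is the $k$-th job to complete, with $k\ne s(t,h)$. If $k>s(t,h)$, the bound on this probe's completion time improves by at least $p$. If $k<s(t,h)$, the bound on $C_{(k)}$ improves by at least $p$. In both cases the cost is at least $\Lambda+Wp$.

On the other hand, any schedule from (i) finishes its job of rank $k$ by time $kp$. Its cost is therefore at most
$$\Lambda+D\Big(nW+\sum_{t,h}w'_{t,h}\Big)+NGnp\ \le\ \Lambda+2nWD+nGDp+n^2Gp\ <\ \Lambda+Wp.$$
Here we used $\sum w'_{t,h}\le nW+nGp$ and $2nWD=p/2$. So in an optimal schedule every probe has its prescribed rank, and the main jobs fill the ranks $s(t,0)$. ∎

**Lemma 6.** There is a polynomial-time computable integer $V_0$ such that, for all $\sigma$,
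$$V(\sigma)=V_0+(N+1)p\,\big(F(\sigma)-\varepsilon_\sigma\big)\qquad\text{with }0\le\varepsilon_\sigma\le\tfrac12.$$

*Proof.* We have $s(t,0)=n+1-(N+1)t$. So the terms $s(t,h)p$ contribute $V_0+(N+1)p\sum_jg_j\sigma(j)$ to $V(\sigma)$, where
$$V_0=p\Big(\sum_{t,h\in[N]}w_{t,h}s(t,h)+(W+G)\sum_ts(t,0)-(n+1)\sum_jg_j\Big).$$

From this we subtract the weighted terms $\min(D_h,D_{\mu_t})$. The main weights and the parts $2W$ of the probe weights account for an amount between $0$ and $2WnD=p/2$. The rest is
$$(N+1)p\sum_{t,h\in[N]}\rho_{t,h}\min(1,D_{\mu_t}/D_h).$$
The minimum is 1 if $\mu_t\le h$ and at most $1/(4G)$ otherwise. Comparing with (4) gives $0\le\varepsilon_\sigma\le\frac1{2(N+1)}+\frac14\le\frac12$. ∎

Since $F$ is integer-valued, Lemmas 5 and 6 show that a schedule of cost at most $V_0+(N+1)pF^*$ exists iff some $\sigma$ has $F(\sigma)\le F^*$. With Proposition 4, this proves Theorem 1. ∎

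## 4. Proof of Theorem 2

Notation in this section is independent of Section 3. We prove both parts together, with $p=2$ in case (a) and $p=3$ in case (b).

We reduce from satisfiability in which every variable has two positive occurrences and one negative occurrence, in three different clauses. This is NP-hard by a standard transformation (cf. [14]). First duplicate all clauses, so that every variable occurs at least twice. Then give each occurrence its own variable, and join the copies of each original variable by a cycle of implications. Finally, negate variables as needed.

Let the formula have $n$ variables, $N=3n$ occurrences and $q\le N$ nonempty clauses. Put $Q=N-q$.

Conflicting literals will be represented by conflicting time windows, a device familiar from interval scheduling [12]. The main task is to route jobs to the correct clauses using only tardiness costs.

### 4.1 Construction

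Let $\lambda_1<\dots<\lambda_q=\lambda$ be the first $q$ primes greater than 3. For $e\in[q]$, put
$$P_e=p\sum_{f=1}^e(\lambda_f-1),\qquad Y=pN\lambda^3,\qquad U=(2n+2)Y,\qquad W=4NU^2,\qquad B_e=4U-pe.$$

There are three kinds of *slots*, each of length $p$. In time order they are:

- *Literal slots* $[z_i+kp,\ z_i+(k+1)p)$, for $i\in[n]$ and $k=0,1,2$. The numbers $z_i$ are chosen below.
- *Clause slots* $[B_e-p,\ B_e)$, for $e=q,\dots,1$.
- *Overflow slots* $[2W+pu,\ 2W+p(u+1))$, for $u=0,1,2,\dots$.

The three literal slots of variable $i$ represent its three occurrences and lie in its *gadget* interval. Each literal slot $s$ has a time $\tau_s$ and a sign, given in the following table. We write $e(s)$ for the clause containing its occurrence.

| Case | Gadget | $\tau_s-z_i$ for $k=0,1,2$ | Signs for $k=0,1,2$ |
|---|---|---|---|
| (a) | $[z_i,z_i+7)$ | $1,\ 2,\ 4$ | $-,\ +,\ +$ |
| (b) | $[z_i,z_i+9)$ | $0,\ 2,\ 4$ | $+,\ -,\ +$ |

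Choose $z_i\in[2iY,(2i+1)Y)$ divisible by $p$ so that its three slots satisfy
$$\tau_s\equiv P_{e(s)}\pmod{\lambda_{e(s)}}.$$
This is possible by the Chinese remainder theorem, since the four moduli are distinct primes with product at most $Y$. All gadgets lie in $[2Y,U]$, and all clause slots lie in $[3U,4U]$.

For each literal slot $s$, with $e=e(s)$, create two *ordinary jobs* whose *home* is $s$.

| Job | Release date | Due date | Weight |
|---|---|---|---|
| $E_s$ | $\tau_s$ | $\tau_s+p$ | $W+\tau_s$ |
| $F_s$ | start of $s$ | $B_e-(\tau_s-P_e)/\lambda_e$ | $\lambda_eW$ |

The due date of $F_s$ is an integer in $[2U,4U]$.

Next, for each interval $[pc,p(c+1))\subseteq[0,2W)$ with integer $c$ that is not a slot, create a *blocker*. It is released at the start of that interval and due at its end. In case (a) only, replace the two blockers covering $[z_i+6,z_i+10)$ by one blocker for $[z_i+7,z_i+9)$, for each $i$.

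If all blockers are on time, ordinary jobs can run only in gadgets, clause slots and overflow slots. The isolated unit gaps in case (a) are too short to use.

To define the threshold, give each slot a nonnegative *price* $\pi$, which will act as a dual variable of an assignment problem. With $H=2W+pQ$, let
$$\pi(\text{literal slot }s)=H+\tau_s,\qquad\pi(\text{clause slot }e)=H+P_e,\qquad\pi(\text{overflow slot }u)=p(Q-u)^+.$$
Put
$$Z=2\sum_{s\text{ literal}}\pi(s)-\sum_{\text{all slots }s}\pi(s).$$
The threshold is $W(Z+\frac12)$, and every blocker has weight $W(|Z|+1)$.

Since $\lambda=O(q\log q)$, the number of jobs and all numbers are polynomially bounded. It remains to show that the threshold can be met iff the formula is satisfiable.

### 4.2 Accounting

We measure costs in units of $W$, writing $c_j=w_jT_j/W$. For ordinary jobs, $1\le w_j/W\le\lambda$.

Finishing after the gadgets is expensive:
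$$\text{an ordinary job with }C_j\ge B_q-p\text{ has }c_j\ge Y.\tag{5}$$
For $E_s$, the tardiness is at least $2U$. For $F_s$, we have $c_j\ge\tau_s-P_{e(s)}-pq\lambda\ge2Y-2pq\lambda\ge Y$.

Let $j$ be an ordinary job with home $s$, and let $s'$ be $s$ or a later slot. The *nominal cost* $\hat c(j,s')$ is 0 if $s'$ is a literal slot. Otherwise it is the value of $c_j$ when $j$ completes at the end of $s'$. The *excess* is
$$\xi(j,s')=\hat c(j,s')+\pi(s')-\pi(s).$$

**Lemma 7.**

1. If $s'=s$, or if $j=F_s$ and $s'$ is the slot of clause $e(s)$, then $\xi=0$.
2. If $j=E_s$ and $s'$ is overflow slot $u$, then $\xi\ge-\frac1{4N}$. If also $u<Q$, then $\xi\le\frac1{4N}$.
3. In all other cases, $\xi\ge1$.

*Proof.* Write $\tau=\tau_s$ and $e=e(s)$.

For a literal slot $s'$, we have $\xi=\tau_{s'}-\tau$. This is 0 if $s'=s$ and at least 1 otherwise.

For $F_s$ in clause slot $e'$, we have $\hat c=p\lambda_e(e-e')+\tau-P_e$. Hence
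$$\xi=P_{e'}-P_e-p\lambda_e(e'-e).$$
This is 0 for $e'=e$. For $e'>e$ it equals $p\sum_{f=e+1}^{e'}(\lambda_f-1-\lambda_e)\ge p$, since odd primes differ by at least 2. For $e'<e$ it equals $p\sum_{f=e'+1}^{e}(\lambda_e-\lambda_f+1)\ge p$.

For $F_s$ in an overflow slot, $\xi\ge5(2W-4U)-(2W+2U)\ge1$.

For $E_s$ in a clause slot, $\xi\ge2U-\tau\ge1$.

For $E_s$ in overflow slot $u$, we have $\hat c=(1+\tau/W)(2W+pu-\tau)$. Therefore
$$\xi=p(u-Q)^++\frac{\tau(pu-\tau)}{W}.$$
This is at least $-U^2/W=-\frac1{4N}$. For $u<Q$ we have $pu\le U$, so it is at most $\frac1{4N}$. ∎

An *assignment* $\alpha$ maps the $2N$ ordinary jobs injectively to slots, each job to its home or a later slot. Every literal slot is the home of two jobs, so
$$\sum_j\hat c(j,\alpha(j))=Z+\sum_j\xi(j,\alpha(j))+\sum_{s\text{ unused}}\pi(s).\tag{6}$$
By Lemma 7, the negative excesses in (6) sum to at least $-\frac14$.

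### 4.3 A satisfying assignment gives a cheap schedule

Select one true occurrence in each clause, and run all blockers on time.

- If $s$ is selected, run $E_s$ in $[\tau_s,\tau_s+p)$ and run $F_s$ in the slot of clause $e(s)$.
- If $s$ is not selected, run $F_s$ in its gadget and run $E_s$ in one of the first $Q$ overflow slots.

We check that each gadget can hold its three jobs. Its selected occurrences all have the same sign.

In case (a), if the negative occurrence is selected, start the three jobs at $z_i+1$, $z_i+3$ and $z_i+5$, in slot order. Otherwise run each job in its home slot.

In case (b), the selected windows are disjoint, and each ends no later than its home slot does. Hence, for each $k$, the time in $[z_i+3k,z_i+9)$ outside these windows is at least 3 times the number of unselected slots with index at least $k$. So the $F$-jobs can be fitted preemptively into the free time, working backwards from the end of the gadget and starting with the last-released job.

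All jobs in gadgets are on time, so actual and nominal costs agree. Every slot of positive price is used. By (6) and Lemma 7, the total cost is at most $Z+\frac14$.

### 4.4 A cheap schedule gives a satisfying assignment

Take a schedule with $\sum_jc_j\le Z+\frac12$. By Section 2, we may assume that all events occur at integer times. Then every blocker is on time.

**Step 1: there is an assignment $\alpha$ in which each job completes after its assigned slot starts.**

In case (a), assign each job to the slot in which it starts.

In case (b), allow each job the range of slots from its home to the slot containing its last unit of processing. A job is released at most 2 time units before its home starts, and $p=3$, so this range is nonempty.

Consider any $\ell$ consecutive slots. The jobs whose ranges lie within them are processed in at most $3\ell+2$ units of unblocked time, so there are at most $\ell$ such jobs. Since the ranges are intervals, this implies Hall's condition, and $\alpha$ exists.

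**Step 2: every literal slot is assigned a job that completes by time $U$.**

By Step 1, $c_j\ge\hat c(j,\alpha(j))-p\lambda$ for every ordinary job. An unused literal slot adds its price, which is at least $Y$, to (6). A job that is assigned to a literal slot but completes after $U$ exceeds its nominal cost by at least $Y$, by (5). In either case the total cost would be at least
$$Z-\tfrac14+Y-2Np\lambda>Z+\tfrac12,$$
a contradiction.

**Step 3: each clause selects an occurrence.**

The $N$ jobs assigned to literal slots leave no room in the gadgets for other jobs. In case (a), a gadget holds at most three jobs. In case (b), these $N$ jobs use all the gadget time.

So the other $N$ ordinary jobs run entirely in non-literal slots. The $k$-th of them to complete does so no earlier than the end of the $k$-th non-literal slot. Redefine $\alpha$ by assigning it to that slot.

Now all literal and clause slots are used, and (6) gives
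$$\sum_j\xi(j,\alpha(j))+\sum_{j:\ \alpha(j)\text{ literal}}c_j\ \le\ \tfrac12.$$
Thus case 3 of Lemma 7 never occurs. Also, no job assigned to a literal slot is tardy, since a tardy job has $c_j\ge1$.

It follows that the slot of each clause $e$ is assigned a job $F_s$ with $e(s)=e$. Call this occurrence $s$ *selected*. The literal slot $s$ is assigned a job with home $s$, which must then be $E_s$. This job is on time, so it occupies exactly $[\tau_s,\tau_s+p)$.

**Step 4: no variable has both a positive and a negative occurrence selected.**

In case (b), the negative window $[z_i+2,z_i+5)$ overlaps both positive windows, $[z_i,z_i+3)$ and $[z_i+4,z_i+7)$.

In case (a), a selected negative occurrence occupies $[z_i+1,z_i+3)$. The jobs starting in the next two slots then start no earlier than $z_i+3$ and $z_i+5$. A selected positive occurrence would require them to start at $z_i+2$ or $z_i+4$, respectively.

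We can therefore make all selected literals true, and this satisfies every clause. Theorem 2 follows. ∎

## 5. Remaining questions

The proof of Theorem 1 uses exponentially large weights and an exponentially large $p$. It does not decide whether $1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jC_j$ is strongly NP-hard or has a pseudo-polynomial algorithm. We also leave open preemptive weighted tardiness with $p=2$.
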